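\documentclass[10pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\calX}{\mathcal X}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrO}{\mathscr O}
\newcommand{\scrS}{\mathscr S}
\newcommand{\scrU}{\mathscr U}
\newcommand{\gou}{\mathfrak u}
\newcommand{\bPsi}{\overline\Psi}
\newcommand{\weak}{\Psi^\sharp}
\newcommand{\m}{\mathrm m}
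\newcommand{\M}{\mathrm M}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Orbits of strongly solvable spherical subgroups]{Orbits of strongly solvable spherical subgroups\\ via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M15, 14M27}
\keywords{Spherical subgroups, Borel orbits, reduced pairs, Knop's action}

\begin{abstract}
Let $B$ be a Borel subgroup of a connected complex reductive group $G$, and let $H\subset B$ be spherical in $G$. Gandini and Pezzini parametrized the $B$-orbits in $G/H$ by reduced pairs. We give a short proof of their theorem, based on one tangent space computation and independent of the structure theory of active roots. We also recover their description of Knop's Weyl group action, their polytope model and their bound on the number of orbits.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a connected complex reductive group $G$ with a Borel subgroup $B$. A closed subgroup $H$ is \emph{spherical} when $G/H$ contains a dense $B$-orbit. The set $\scrB(G/H)$ of all $B$-orbits is then finite \cite{Br}, \cite{Vi}, and Knop \cite{Kn} made the Weyl group $W$ act on it.

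This paper concerns the \emph{strongly solvable} case $H\subset B$. Two families of examples were worked out by Timashev \cite{Ti} and Hashimoto \cite{Ha}. Gandini and Pezzini \cite{GP} then determined $\scrB(G/H)$, with its $W$-action, for every such $H$. Our aim is to give a simpler proof of their classification.

To state it, write $B=TU$, with $T$ a maximal torus and $U$ the unipotent radical. Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots, and $U_\alpha$ the root subgroups. After a conjugation in $B$ we have $H=T_H(H\cap U)$, where $T_H=T\cap H$; equivalently, $T_H$ is maximal among the diagonalizable subgroups of $H$. Let $\tau$ be the restriction of characters from $T$ to $T_H$. Avdeev's \emph{active roots} and their restrictions are
\[
\Psi=\{\alpha\in\Phi^+ : U_\alpha\not\subset H\},\qquad \bPsi=\tau(\Psi).
\]
For $I\subset\bPsi$ put
\[
\Psi_I=\Psi\cap\tau^{-1}(I),\qquad \Phi_I=\mZ\Psi_I\cap\Phi,\qquad \Phi_I^\pm=\Phi_I\cap\Phi^\pm,
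\]
and let $W_I\subset W$ be the Weyl group of $\Phi_I$. A pair $(w,I)$ with $w\in W$ is \emph{reduced} if $w(\Phi_I^+)\subset\Phi^-$. The points of $B/H$ whose stabilizer in $T$ is
\[
T_I=\{t\in T_H : \chi(t)=1\text{ for all }\chi\in I\}
\]
turn out to form one $T$-orbit $\scrU_I$, and we set $\scrO_{w,I}=Bw\scrU_I$. The four theorems below are due to Gandini and Pezzini, and the first is the main one.

\begin{maintheorem}[Corollary~\ref{cor:bijection}]\label{A}
The map $(w,I)\mapsto\scrO_{w,I}$ is a bijection from the reduced pairs onto $\scrB(G/H)$.
\end{maintheorem}

In \cite{GP} this comes with formulae for the rank and the dimension of an orbit, and with a second parametrization by \emph{extended pairs}. We prove these as well.

\begin{maintheorem}[Theorem~\ref{thm:action}]\label{B}
For reduced pairs $(w,I)$ and $(v,J)$, the orbits $\scrO_{w,I}$ and $\scrO_{v,J}$ are $W$-conjugate exactly when $I=J$, and then $\scrO_{w,I}=wv^{-1}\cdot\scrO_{v,I}$. The stabilizer of $\scrO_{w,I}$ is $wW_Iw^{-1}$. Hence
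\[
|\scrB(G/H)|=\sum_{I\subset\bPsi}|W/W_I|.
\]
\end{maintheorem}

By the Bruhat decomposition, Theorem~\ref{A} is a statement about the orbits $Z$ of $B\cap w^{-1}Bw$ in the toric variety $B/H$. Each $Z$ contains a smallest $T$-orbit, and the problem is to recognize it. So far we follow \cite{GP}. There the problem is solved by tracking chains of root subgroups from one $T$-orbit to the next. This uses Avdeev's results on families of active roots \cite{Av1} and on their valuations \cite{Av2}, and a series of further results on sums, differences, substitutions and saturation of ``weakly active'' roots \cite[\S\S3.1--3.2]{GP}.

We use instead that the closure of $\scrU_I$ is the fixed point set of $T_I$. Taking $T_I$-invariants in one tangent space shows that $\scrU_I$ is smallest in $Z$ exactly when the root subgroups of $B\cap w^{-1}Bw$ commuting with $T_I$ act trivially on this fixed point set. The link with $\Phi_I$ comes from the fact that a normal subgroup fixing one point of a homogeneous space fixes all of them. Only textbook facts on algebraic groups and root systems are needed. Theorem~\ref{B} follows by looking at an orbit of a minimal parabolic subgroup, with no induction on length.

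The idea of studying $\scrB(G/H)$ through fixed points and centralizers of subtori of $H$ is due to Ressayre \cite{Re}, who used it to separate the $W$-orbits for an arbitrary spherical subgroup. Normal subgroups of $U$ contained in a solvable $H$ play a related role, in rank two, in work of Knop and Pezzini \cite[\S3]{KP}. No result of these two papers is used here.

The other two theorems of \cite{GP} can also be obtained quickly. Let $P=\conv(W\lambda)$, where $\lambda$ is a regular dominant weight and convex hulls are taken over $\mQ$.

\begin{maintheorem}[Subsection~\ref{ss:polytopes}]\label{C}
For $(w,I)$ reduced put $\scrS_{w,I}=\conv(wW_I\lambda)$. The map $\scrO_{w,I}\mapsto\scrS_{w,I}$ is injective and $W$-equivariant, and
\[
\scrS_{w,I}=P\cap\big(w\lambda+\mQ_{\geq0}\,w(\Phi_I^-)\big).
\]
\end{maintheorem}

\begin{maintheorem}[Section~\ref{s:bound}]\label{D}
Every solvable spherical subgroup $H\subset G$ satisfies $|\scrB(G/H)|\leq|\scrB(G/TU')|$, where $U'=[U,U]$.
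\end{maintheorem}

Theorem~\ref{D} is the solvable case of a conjecture of Knop. Its original proof inspects Avdeev's list of active roots, which we replace by a comparison of angles.

Sections~\ref{s:prelim} and~\ref{s:toric} contain the preliminaries and the description of $B/H$. The root systems $\Phi_I$ are treated in Section~\ref{s:roots}, and the proof of Theorem~\ref{A} is completed in Subsection~\ref{ss:reduced}. Subsection~\ref{ss:extended} deals with extended pairs, Section~\ref{s:action} with Theorems~\ref{B} and~\ref{C}, and Section~\ref{s:bound} with Theorem~\ref{D}.

\section{Notation and preliminaries}\label{s:prelim}

We work over $\mC$, and $0\in\mN$. Lie algebras are denoted by fraktur letters and Zariski tangent spaces by $\Tan$. For each root we fix an isomorphism $u_\alpha:\mC\to U_\alpha$. For $w\in W$ we write $\Phi^+(w)=\Phi^+\cap w^{-1}\Phi^-$ and $l(w)=|\Phi^+(w)|$, and we use the same letter for a representative of $w$ in $G$. The character group of $T$ is $\calX(T)$. The \emph{weight lattice} $\calX(\scrO)$ of a $B$-orbit consists of the characters of $B$ that are trivial on the stabilizer of a point, and $\rk\scrO$ is its rank.

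A closed subgroup of $B$ containing $T$ is connected, and is generated by $T$ and the root subgroups it contains. We also use two elementary facts.
\begin{itemize}
\item[(a)] Let $R$ be the intersection of $\Phi$ with a subgroup of $\calX(T)$. It is a root system, with positive roots $R^+=R\cap\Phi^+$. Any $\alpha\in R^+$ is a sum $\alpha_1+\dots+\alpha_k$ of simple roots of $R$ whose partial sums are roots, so $\gou_\alpha$ is an iterated bracket of the $\gou_{\alpha_i}$. Now let the group generated by the $U_\beta$, $\beta\in R^+$, act on a variety. If $U_\alpha$ acts non-trivially then so does every $U_{\alpha_i}$, since the Lie algebra of the kernel is an ideal.
\item[(b)] Every morphism from $\mC$ to a torus is constant. So a root subgroup preserving a variety isomorphic to a torus, such as a $T$-orbit, fixes it pointwise.
\end{itemize}

\begin{lemma}\label{lem:standard}
Let $T\subset C\subset B$ be a closed subgroup, $V=C\cap U$, and $Z$ a homogeneous $C$-variety. There is $z\in Z$ with $\Stab_C(z)=\Stab_T(z)\Stab_V(z)$. For such a point, $\Stab_T(y)\subset\Stab_T(z)$ for all $y\in Z$.
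\end{lemma}

\begin{proof}
The stabilizer $K$ of a point has unipotent radical $K\cap V$, and the quotient embeds in $T$. A Levi subgroup of $K$ is therefore diagonalizable, hence conjugate in $C$ to a subgroup of $T$ \cite[\S\S19.3--19.4]{Hu}. Moving the point accordingly gives $z$. All stabilizers are conjugate, so they have the same image in the abelian group $C/V=T$. This image equals $\Stab_T(z)$ and contains $\Stab_T(y)$.
\end{proof}

As in \cite{GP}, we call such a point \emph{standard}. The normalization of $H$ in the introduction is the choice of a standard point of $B/H$.

\section{The toric variety $B/H$}\label{s:toric}

Let $H=T_H(H\cap U)$ be spherical, and put $X=B/H$. For $w\in W$, the group $B_w=B\cap w^{-1}Bw$ is generated by $T$ and the $U_\alpha$ with $\alpha\in\Phi^+\setminus\Phi^+(w)$. The fiber of $G/H\to G/B$ over the point $wB$ is $wX$, and the stabilizer of this point in $B$ is $wB_ww^{-1}$. Hence $Z\mapsto BwZ$ is a bijection
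\begin{equation}\label{eq:bruhat}
\{B_w\text{-orbits in }X\}\longrightarrow\{B\text{-orbits in }BwB/H\},
\end{equation}
and for $z\in Z$ we have
\begin{equation}\label{eq:stab}
\dim BwZ=l(w)+\dim Z,\qquad \Stab_B(wz)=w\Stab_{B_w}(z)w^{-1}.
\end{equation}
For the longest element of $W$ the group $B_w$ is $T$. Thus sphericity means that $T$ has an open orbit in $X$.

Let $E=UH/H$ be the fiber of $X\to B/UH=T/T_H$ over the origin, so that $X=T\times^{T_H}E$. The next statement is known (see \cite[Theorem~1]{Av1} and \cite[\S2]{GP}), and we include a proof.

\begin{proposition}\label{prop:coordinates}
There are active roots $\beta_1,\dots,\beta_r$ such that
\[
\mC^r\longrightarrow E,\qquad (x_1,\dots,x_r)\longmapsto u_{\beta_1}(x_1)\cdots u_{\beta_r}(x_r)H
\]
is an isomorphism. The characters $\tau(\beta_i)$ define a surjection $T_H\to(\mC^*)^r$, so they are linearly independent, and they are all the elements of $\bPsi$.
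\end{proposition}

\begin{proof}
List the positive roots $\gamma_1,\dots,\gamma_n$ by non-increasing height. Each product $U_{\gamma_k}\cdots U_{\gamma_1}$ is a normal subgroup of $U$, so the sets $N_k=U_{\gamma_k}\cdots U_{\gamma_1}(H\cap U)$ form a chain of closed subgroups from $N_0=H\cap U$ to $N_n=U$. The only proper closed subgroup of $U_{\gamma_k}$ is trivial. So either $N_k=N_{k-1}$, or $\gamma_k$ is active and the multiplication $U_{\gamma_k}\times N_{k-1}\to N_k$ is bijective. Let the $\beta_i$ be the roots $\gamma_k$ of the second kind, in order of decreasing $k$. Our map is then bijective, hence an isomorphism since $E$ is smooth.

In these coordinates $T_H$ acts diagonally with weights $\tau(\beta_i)$. It has an open orbit, which gives the surjectivity. Finally, $\Tan_0E=\gou/(\mathfrak h\cap\gou)$ is spanned by the images of the $\gou_\alpha$ with $\alpha\in\Psi$, and these images are non-zero. Its set of weights is therefore $\bPsi$.
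\end{proof}

We index the coordinates of $E$ by $\bPsi$, and for $I\subset\bPsi$ we put
\[
\scrU_I=T\cdot\{x\in E : x_\chi\neq0\iff\chi\in I\},\qquad X_I=\overline{\scrU_I}.
\]
Let $C_I$ be the centralizer of $T_I$ in $B$.

\begin{corollary}\label{cor:toric}
The following hold.
\begin{itemize}
\item[i)] The $\scrU_I$ are the $T$-orbits of $X$. We have $\dim\scrU_I=\dim T/T_H+|I|$ and $X_I=\bigcup_{J\subset I}\scrU_J$.
\item[ii)] Every point of $\scrU_I$ has stabilizer $T_I$ in $T$, and $T_I\subset T_J$ if and only if $J\subset I$.
\item[iii)] $X_I$ is the fixed point set of $T_I$ in $X$, and $X_I=C_IH/H$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts i) and ii) follow from $X=T\times^{T_H}E$ and the surjectivity of $T_H\to(\mC^*)^r$. They show that $X_I$ is the fixed point set of $T_I$, so it is $C_I$-stable. Each of its points is reached from the base point using $T$ and the $U_{\beta_i}$ with $\tau(\beta_i)\in I$, and these groups lie in $C_I$.
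\end{proof}

\section{The root system of a $T$-orbit}\label{s:roots}

Let $R_I$ be the system of the roots that are trivial on $T_I$. The root subgroups of $C_I$ are the $U_\alpha$ with $\alpha\in R_I^+$. Corollary~\ref{cor:toric} ii) gives $\Psi\cap R_I=\Psi_I$, so $\Phi_I\subset R_I$. Define
\[
\weak_I=\{\alpha\in R_I^+ : U_\alpha\text{ acts non-trivially on }X_I\}.
\]

\begin{proposition}\label{prop:roots}
The set $\weak_I$ lies in $\Phi_I^+$ and contains the simple roots of $\Phi_I$. In particular, $(w,I)$ is reduced if and only if all root subgroups of $B_w\cap C_I$ act trivially on $X_I$.
\end{proposition}

\begin{proof}
Let $\mathfrak k$ be the Lie algebra generated by the $\gou_\alpha$ with $\alpha\in R_I^+\setminus\Phi_I$. These roots are not active, so $\mathfrak k\subset\mathfrak h$. For such an $\alpha$ and for $\beta\in\Phi_I^+$, the sum $\alpha+\beta$ is not in $\mZ\Psi_I$. So $[\gou_\beta,\gou_\alpha]$ is zero or another generator. Thus $\mathfrak k$ is normalized by these $\gou_\beta$, as well as by $\mathfrak t$ and by its own generators: it is an ideal of $\Lie C_I$. The normal subgroup $\exp\mathfrak k$ of $C_I$ fixes the base point of $X_I=C_IH/H$, hence every point. This proves $\weak_I\subset\Phi_I^+$.

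Let $\Delta_I$ be the set of simple roots of $R_I$ lying in $\weak_I$. The root subgroup of an active root moves the base point, so (a) gives $\Psi_I\subset\weak_I\subset\mN\Delta_I$. We have just seen that $\Delta_I\subset\mZ\Psi_I$. Therefore $\mZ\Psi_I=\mZ\Delta_I$, and $\Phi_I=\mZ\Delta_I\cap R_I$ has basis $\Delta_I$.

It follows that $w(\Phi_I^+)\subset\Phi^-$ if and only if $w(\weak_I)\subset\Phi^-$, which is the last assertion.
\end{proof}

\section{Parameters for the $B$-orbits in $G/H$}\label{s:orbits}

\subsection{Reduced pairs}\label{ss:reduced}

Fix $w\in W$ and a $B_w$-orbit $Z\subset X$. Call $I$ a \emph{representative} of $Z$ if $\scrU_I\subset Z$, or equivalently if $\scrO_{w,I}=BwZ$.

\begin{theorem}\label{thm:main}
The orbit $Z$ has a smallest representative $\m$. A representative $I$ equals $\m$ if and only if $(w,I)$ is reduced.
\end{theorem}

\begin{proof}
Take a standard point $z\in Z$, and define $\m$ by $z\in\scrU_\m$. For any representative $I$, Lemma~\ref{lem:standard} gives $T_I\subset T_\m$, that is, $\m\subset I$.

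In particular $\scrU_\m=Z\cap X_\m$, so $\scrU_\m$ is stable under $B_w\cap C_\m$. By (b), the root subgroups of this group act trivially on $\scrU_\m$, hence on $X_\m$. So $(w,\m)$ is reduced by Proposition~\ref{prop:roots}.

Conversely, let $I$ be a representative with $(w,I)$ reduced. We have $z\in X_I$, so the differential $\mathfrak b_w\to\Tan_zZ$ of the orbit map is a surjection of $T_I$-modules. As $T_I$ is diagonalizable, it remains surjective on invariants. The space $\mathfrak b_w^{T_I}$ is the sum of $\mathfrak t$ and the root spaces of $B_w\cap C_I$, and these root spaces map to zero by Proposition~\ref{prop:roots}. Hence
\[
\Tan_z(Z\cap X_I)\subset(\Tan_zZ)^{T_I}=\mathfrak t\cdot z=\Tan_z\scrU_\m .
\]
But $Z\cap X_I$ is the closure of $\scrU_I$ in $Z$, so it is irreducible of dimension $\dim\scrU_I$. Thus $\dim\scrU_I\leq\dim\scrU_\m$, and $I=\m$.
\end{proof}

We obtain Theorem~\ref{A}, together with the weight lattices of the orbits.

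\begin{corollary}\label{cor:bijection}
Every $B$-orbit in $G/H$ equals $\scrO_{w,I}$ for exactly one reduced pair $(w,I)$. For this pair,
\[
\calX(\scrO_{w,I})=w\calX(T/T_I),\qquad \rk\scrO_{w,I}=\rk(B/H)+|I|.
\]
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:bruhat} and Theorem~\ref{thm:main}. The stabilizer in $B_w$ of the standard point $z\in\scrU_I$ is the product of $T_I$ and a unipotent group, so \eqref{eq:stab} gives the weight lattice. Its rank is $\dim T/T_H+|I|$, and $B/H$ is the orbit attached to $(e,\varnothing)$.
\end{proof}

\subsection{Extended pairs}\label{ss:extended}

This subsection is not needed for Theorems~\ref{A} and~\ref{B}. Following \cite{GP}, let $\weak$ be the set of \emph{weakly active} roots, meaning the $\alpha\in\Phi^+$ such that $U_\alpha$ acts non-trivially on $X$, or equivalently on $E$. Put
\[
\Theta_I=\{\alpha\in\weak : (\alpha+\mN\Psi_I)\cap\Psi\neq\varnothing\}.
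\]
Let $\xi_\alpha$ be the vector field on $E$ generated by $u_\alpha$. We write $\partial_\chi=\partial/\partial x_\chi$, and $x^a=\prod x_\chi^{a_\chi}$ for $a=\sum a_\chi\chi\in\mN\bPsi$. We say that $\chi$ \emph{occurs} in $a$ if $a_\chi>0$.

Part i) of the next lemma is Demazure's description of root subgroups \cite{De}. Parts ii) and iii) are coordinate versions of statements in \cite[\S3.1]{GP}, and iii) shows that our $\weak_I$ agrees with the set so denoted there.

\begin{lemma}\label{lem:fields}
Let $\alpha\in\weak$.
\begin{itemize}
\item[i)] The field $\xi_\alpha$ is a non-zero multiple of $x^{a(\alpha)}\partial_{\delta(\alpha)}$, for some $a(\alpha)\in\mN\bPsi$ and some $\delta(\alpha)\in\bPsi$ not occurring in $a(\alpha)$. We have $\tau(\alpha)=\delta(\alpha)-a(\alpha)$, and $\alpha$ is active if and only if $a(\alpha)=0$.
\item[ii)] If $\beta\in\weak$ and $\delta(\beta)$ occurs in $a(\alpha)$, then $\alpha+\beta\in\weak$ and $\delta(\alpha+\beta)=\delta(\alpha)$.
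\item[iii)] We have $\alpha\in\Theta_I$ if and only if $a(\alpha)\in\mN I$, and $\alpha\in\weak_I$ if and only if in addition $\delta(\alpha)\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By (b), $U_\alpha$ does not preserve $(\mC^*)^r\subset E$. So $\xi_\alpha$ fails to be tangent to some hyperplane $x_\chi=0$, and has a term $x^a\partial_\chi$ with $a_\chi=0$. All terms of $\xi_\alpha$ have $T_H$-weight $\tau(\alpha)$, and $x^b\partial_\eta$ has weight $\eta-b$. Comparing coefficients of $\chi$, we see that $\eta-b=\chi-a$ forces $\eta=\chi$ and $b=a$. So there is no other term. Finally, $\alpha$ is active exactly when $\xi_\alpha(0)\neq0$.

ii) The coefficient of $\partial_{\delta(\alpha)}$ in $[\xi_\beta,\xi_\alpha]$ is a non-zero multiple of $x^{a(\beta)}\partial_{\delta(\beta)}(x^{a(\alpha)})$, so it does not vanish.

iii) Let $a(\alpha)\in\mN I$. By ii) we can lower $a(\alpha)$ to zero by adding roots of $\Psi_I$ one at a time, so $\alpha\in\Theta_I$. Conversely, if $\alpha\in\Theta_I$ then $\tau(\alpha)=\eta-b$ with $\eta\in\bPsi$ and $b\in\mN I$, and $b=a(\alpha)$ as in i). Finally, $U_\alpha$ moves some point of $X_I=T(X_I\cap E)$ exactly when $a(\alpha)\in\mN I$, and in that case $\alpha\in R_I$ exactly when $\delta(\alpha)\in I$.
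\end{proof}

Keep $w$, $Z$ and $\m$ as above, and put $I(w)=\delta(\Theta_I\setminus\Phi^+(w))$. The pair $(w,I)$ is \emph{extended} if $I(w)\subset I$, that is, if $\Theta_I\setminus\weak_I\subset\Phi^+(w)$.

\begin{proposition}\label{prop:extended}
The orbit $Z$ has a largest representative $\M$, and its representatives are the sets $I$ with $\m\subset I\subset\M$. Each of them satisfies $I(w)=\M\setminus\m$. Consequently the extended pairs also parametrize $\scrB(G/H)$, and for an extended pair
\[
\dim\scrO_{w,I}=l(w)+\dim B/H-|\bPsi\setminus I|.
\]
\end{proposition}

\begin{proof}
Being irreducible, $Z$ has a dense $T$-orbit $\scrU_\M$. It is open in $X_\M$, so it contains each $T$-orbit of $X_\M$ having $\scrU_\m$ in its closure. This proves the first claim.

Let $I$ be a representative and $\alpha\in\Theta_I\setminus\Phi^+(w)$. Acting on a point of $\scrU_I\cap E$, the group $U_\alpha\subset B_w$ gives every value to $x_{\delta(\alpha)}$ and leaves the other coordinates unchanged. So $I\cup\{\delta(\alpha)\}$ and $I\setminus\{\delta(\alpha)\}$ are both representatives. Hence
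\[
\m(w)\subset I(w)\subset\M\setminus\m .
\]
At a point $z\in\scrU_\m\cap E$, the space $\Tan_zZ=\mathfrak b_w\cdot z$ is spanned by $\Tan_z\scrU_\m$ and the $\partial_\chi$ with $\chi\in\m(w)$. Thus $|\M|-|\m|\leq|\m(w)|$, and both inclusions are equalities. In particular $(w,I)$ is extended exactly when $I=\M$. The dimension formula follows from \eqref{eq:stab}.
\end{proof}

\section{The action of the Weyl group}\label{s:action}

\subsection{Orbits and stabilizers}

We recall the part of Knop's definition \cite{Kn} that we need. Let $\alpha\in\Delta$, let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup, and let $Y=P_\alpha y\subset G/H$. The $B$-orbits in $Y$ correspond to the orbits on $P_\alpha/B\simeq\mathbb P^1$ of the image $F$ of $\Stab_{P_\alpha}(y)$ in $\Aut(\mathbb P^1)$. Suppose that $F$ has a fixed point. It is then an infinite closed group of affine transformations of a line, and there are two cases.
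\begin{itemize}
\item[U)] $F$ contains the translations. Then $Y$ consists of two $B$-orbits, which the reflection $s_\alpha$ exchanges.
\item[T)] $F$ is a maximal torus. Then $Y$ consists of three $B$-orbits, and $s_\alpha$ fixes the open one and exchanges the others.
\end{itemize}

The group $W_I$ is simply transitive on the positive systems of $\Phi_I$. So each coset in $W/W_I$ contains exactly one $w$ with $(w,I)$ reduced, and Theorem~\ref{B} amounts to the following.

\begin{theorem}\label{thm:action}
The bijection $\scrB(G/H)\to\bigsqcup_{I\subset\bPsi}W/W_I$ which sends $\scrO_{w,I}$ to $wW_I$, for $(w,I)$ reduced, is $W$-equivariant.
\end{theorem}

\begin{proof}
Let $s=s_\alpha$ and let $Y$ be a $P_\alpha$-orbit. Its image in $G/B$ is $BvB/B\cup BsvB/B$, where $v$ is chosen with $\beta=v^{-1}\alpha$ positive. Then $sv=vs_\beta$ and $\Phi^+(sv)=\Phi^+(v)\cup\{\beta\}$.

The fiber $Y\cap vX$ is one orbit of $P_\alpha\cap vBv^{-1}$. This group is generated by $T$ and root subgroups, and does not contain $U_{-\alpha}$, so it lies in $B$. Hence we are in case U) or T), and $Y$ contains a single $B$-orbit over $BvB/B$. Write it as $\scrO_{v,I}$ with $(v,I)$ reduced; it is not open in $Y$. The pair $(sv,I)$ is reduced too, and gives a second orbit $\scrO_{sv,I}\subset Y$.

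Suppose there is a third orbit. It is $\scrO_{sv,J}$, with $(sv,J)$ reduced and $J\neq I$. Since $\scrO_{v,J}\subset Y$, we have $\scrO_{v,J}=\scrO_{v,I}$. By Theorem~\ref{thm:main}, $I\subset J$ and $(v,J)$ is not reduced. The first fact puts $\scrO_{sv,I}$ in the closure of $\scrO_{sv,J}$, so $\scrO_{sv,J}$ is the open orbit and is fixed by $s$. The second gives $\beta\in\Phi_J$, so the coset $svW_J=vW_J$ is fixed by $s$ as well.

In both cases $s$ exchanges $\scrO_{v,I}$ and $\scrO_{sv,I}$, as it exchanges $vW_I$ and $svW_I$.
\end{proof}

The proof uses only the involutions $s_\alpha$, so it also shows that they define an action of $W$ in our setting.

\subsection{Weight polytopes}\label{ss:polytopes}

We need one saturation property, for which we follow the argument of \cite[\S3.2]{GP}. It also shows that $\Phi_I=\mQ\Phi_I\cap\Phi$, so that $\Phi_I$ is a parabolic subsystem.

\begin{lemma}\label{lem:saturated}
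We have $\mQ\Phi_I\cap\mN\Delta=\mN\Phi_I^+$.
\end{lemma}

\begin{proof}
By (a), every active root is a sum of weakly active simple roots. Hence so is any $\gamma\in\mQ\Phi_I\cap\mN\Delta$. Write $\gamma=\alpha_1+\dots+\alpha_n$ with $\alpha_i\in\weak$ and $n$ minimal. By Lemma~\ref{lem:fields} ii), no $\delta(\alpha_i)$ occurs in any $a(\alpha_j)$. So nothing cancels in $\tau(\gamma)=\sum\delta(\alpha_i)-\sum a(\alpha_i)$. A positive multiple of $\tau(\gamma)$ lies in $\mZ I$, so $\delta(\alpha_i)\in I$ and $a(\alpha_i)\in\mN I$ for all $i$. Thus $\alpha_i\in\weak_I\subset\Phi_I^+$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Equivariance follows from Theorem~\ref{thm:action}. The vertices of $\scrS_{w,I}$ determine the subset $wW_I$ of $W$. This determines $W_I$, then $\Phi_I$, then $I=\tau(\Psi\cap\Phi_I)$, and finally $w$. So the map is injective.

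For the formula we use the classical equality $\conv(W\lambda)=\bigcap_{v\in W}v(\lambda-\mQ_{\geq0}\Phi^+)$ and its analogue for $\Phi_I$. The slice $Q=P\cap(\lambda+\mQ\Phi_I)$ is $W_I$-stable and contains $\conv(W_I\lambda)$. By Lemma~\ref{lem:saturated} it equals $P\cap(\lambda-\mQ_{\geq0}\Phi_I^+)$. So it lies in every $W_I$-translate of $\lambda-\mQ_{\geq0}\Phi_I^+$, and $Q=\conv(W_I\lambda)$. Now apply $w$.
\end{proof}

\section{Bounding the number of orbits}\label{s:bound}

For each $\chi\in\bPsi$ choose $\alpha_\chi\in\Delta\cap\weak$ with $\delta(\alpha_\chi)=\chi$. This is possible: an active root restricting to $\chi$ is a sum of weakly active simple roots, and the restriction of one of them has a positive coefficient at $\chi$. We measure angles with a $W$-invariant scalar product.

\begin{lemma}\label{lem:angles}
For every $I\subset\bPsi$ there are roots $\gamma_\chi\in\weak_I$, $\chi\in I$, with $\delta(\gamma_\chi)=\chi$, such that
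\begin{itemize}
\item[i)] they form a basis of the root system $\Phi\cap\sum_\chi\mQ\gamma_\chi$;
\item[ii)] $\angle(\gamma_\chi,\gamma_\eta)\geq\angle(\alpha_\chi,\alpha_\eta)$ for all distinct $\chi,\eta\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
For $I=\bPsi$ take $\gamma_\chi=\alpha_\chi$. Given a family for $I$ and an element $\sigma\in I$, we construct a family for $J=I\setminus\{\sigma\}$. For $\chi\in J$, let $k_\chi$ be the coefficient of $\sigma$ in $a(\gamma_\chi)$, and put
\[
\gamma'_\chi=\gamma_\chi+k_\chi\gamma_\sigma .
\]
Applying Lemma~\ref{lem:fields} ii) $k_\chi$ times gives $\gamma'_\chi\in\weak$ and $\delta(\gamma'_\chi)=\chi$. Since $\tau(\gamma'_\chi)\in\mZ J$, we have $\gamma'_\chi\in\weak_J$. The coefficient of $\gamma_\chi$ in $\sum c_\eta\gamma'_\eta$ is $c_\chi$. So the new roots are linearly independent, and any root in their span has integer coefficients of one sign. This proves i).

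It remains to see that no angle decreases. As $\gamma_\chi-\gamma_\sigma$ is not a root, the $\gamma_\sigma$-string through $\gamma_\chi$ runs from $\gamma_\chi$ to $s_{\gamma_\sigma}(\gamma_\chi)$. Hence $\|\gamma'_\chi\|\leq\|\gamma_\chi\|$, and $k_\chi=0$ if $\gamma_\chi\perp\gamma_\sigma$. If $\gamma_\chi\perp\gamma_\eta$, the new angle is at least $\pi/2$ by i). Otherwise, since a Dynkin diagram has no triangle, we may assume $\gamma_\eta\perp\gamma_\sigma$. Then $(\gamma'_\chi,\gamma'_\eta)=(\gamma_\chi,\gamma_\eta)<0$, while the lengths have not increased. This proves ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The identity component of $H$ is spherical and lies in a Borel subgroup, and passing to it cannot decrease the number of orbits. So we may assume $H\subset B$, normalized as before.

We use the following consequence of a theorem of Terragni \cite[Theorem~A]{Te}: if two Coxeter matrices on the same index set satisfy $m_{ij}\leq m'_{ij}$ for all $i,j$, then the order of the first Coxeter group is at most that of the second. For two roots of a basis at angle $\pi-\pi/m$, the product of the reflections has order $m$. Since $\weak_I\subset\Phi_I$, Lemma~\ref{lem:angles} therefore gives
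\[
|W_I|\geq|\langle s_{\gamma_\chi}:\chi\in I\rangle|\geq|\langle s_{\alpha_\chi}:\chi\in I\rangle|.
\]
The map $\chi\mapsto\alpha_\chi$ is injective, so Theorem~\ref{B} yields
\[
|\scrB(G/H)|\leq\sum_{J\subset\Delta}|W/\langle s_\alpha:\alpha\in J\rangle|.
\]
The group $TU'$ is spherical, because $T$ has an open orbit in $B/TU'\simeq\bigoplus_{\alpha\in\Delta}\gou_\alpha$, and it has $\Psi=\bPsi=\Delta$. By Theorem~\ref{B} again, the last sum is $|\scrB(G/TU')|$.
\end{proof}

\begin{thebibliography}{Av2}

\bibitem[Av1]{Av1} R.~Avdeev, \emph{On solvable spherical subgroups of semisimple algebraic groups}, Trans. Moscow Math. Soc. \textbf{72} (2011), 1--44; arXiv:1102.4595.

\bibitem[Av2]{Av2} R.~Avdeev, \emph{Strongly solvable spherical subgroups and their combinatorial invariants}, Selecta Math. (N.S.) \textbf{21} (2015), 931--993; arXiv:1212.3256.

\bibitem[Br]{Br} M.~Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55} (1986), 191--198.

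\bibitem[De]{De} M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 507--588.

\bibitem[GP]{GP} J.~Gandini and G.~Pezzini, \emph{Orbits of strongly solvable spherical subgroups on the flag variety}, J. Algebraic Combin. \textbf{47} (2018), 357--401; arXiv:1411.5818.

\bibitem[Ha]{Ha} T.~Hashimoto, \emph{$B_{n-1}$-orbits on the flag variety $\mathrm{GL}_n/B$}, Geom. Dedicata \textbf{105} (2004), 13--27.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem[Kn]{Kn} F.~Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. \textbf{70} (1995), 285--309.

\bibitem[KP]{KP} F.~Knop and G.~Pezzini, \emph{On the $W$-action on $B$-sheets in positive characteristic}, Represent. Theory \textbf{19} (2015), 9--23; arXiv:1308.1495.

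\bibitem[Re]{Re} N.~Ressayre, \emph{About Knop's action of the Weyl group on the set of orbits of a spherical subgroup in the flag manifold}, Transform. Groups \textbf{10} (2005), 255--265; arXiv:math/0402390.

\bibitem[Te]{Te} T.~Terragni, \emph{On the growth of a Coxeter group}, Groups Geom. Dyn. \textbf{10} (2016), 601--618; arXiv:1312.3437.

\bibitem[Ti]{Ti} D.~A.~Timashev, \emph{Generalization of the Bruhat decomposition}, Russian Acad. Sci. Izv. Math. \textbf{45} (1995), 339--352.

\bibitem[Vi]{Vi} E.~B.~Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\end{thebibliography}

\end{document}
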